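\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{|\zeta(\tfrac12+it)|}
\newcommand{\Res}{\mathop{\rm Res}\limits_{s=1}}
\begin{document}
\baselineskip 17pt

\title{\Large\bf A Short Proof for the Mean Square\\ of the Divisor Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} Write $d(n)$ for the number of divisors
of $n$. A formula of S. Ramanujan reads
$$
\sum_{n\le x}d^2(n)=xP(\log x)+E(x),
$$
with a polynomial $P$ of degree three. In 2014, C. Jia and
A. Sankaranarayanan obtained
$$
E(x)=O(x^{\frac12}(\log x)^5)
$$
from a zero density theorem and a twisted fourth moment estimate based on
Kloosterman sums.

We give a short proof of this bound which needs neither tool. It uses no
information about the zeros of $\zeta(s)$ and no cancellation in sums of
the M\"obius function.}

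\vskip.3in
\noindent{\bf 1. Introduction}

Write $d(n)$ for the number of divisors of $n$, and $d_k(n)$ for the
number of ordered factorizations of $n$ into $k$ positive integers. In
1916, S. Ramanujan [12] recorded the identity
$$
\sum_{n=1}^\infty\frac{d^2(n)}{n^s}=\frac{\zeta^4(s)}{\zeta(2s)}
\qquad({\rm Re}(s)>1) \eqno(1.1)
$$
(see (1.2.10) of [14]), together with an asymptotic formula for the sum of
$d^2(n)$. Its main term and its error term are
$$
xP(\log x)=\Res\frac{\zeta^4(s)}{\zeta(2s)}\cdot\frac{x^s}{s},\qquad
E(x)=\sum_{n\le x}d^2(n)-xP(\log x), \eqno(1.2)
$$
so that $P$ is a cubic with leading coefficient $\pi^{-2}$. He asserted
that $E(x)=O(x^{\frac35+\e})$ for every $\e>0$.

In 1922, B. M. Wilson [15] established $E(x)=O(x^{\frac12+\e})$. In 2003,
K. Ramachandra and A. Sankaranarayanan [11] sharpened this to
$$
E(x)=O(x^{\frac12}(\log x)^5\log\log x). \eqno(1.3)
$$

In 2014, C. Jia and A. Sankaranarayanan [6] removed the factor
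$\log\log x$. Their proof has two parts. First, Huxley's density theorem
[4] and the theorems of Borel--Carath\'eodory and Hadamard show that
$1/\zeta(1+2it)$ is close to a short Dirichlet polynomial for most $t$.
Then the fourth moment of $\zeta(\frac12+it)$, twisted by this polynomial,
is bounded by refining a method of H. Iwaniec [5], which rests on
Estermann's function and on bounds for Kloosterman sums.

Stronger tools exist for both parts. Asymptotic formulas for twisted
fourth moments are given in [3] and [1], and a zero-free half-plane for
$\zeta(s)$ was announced in 2026 [10]. These results lie deeper still,
and, as noted in [6], the direct use of a zero-free half-plane gives only
(1.3).

Our purpose is to derive the result of [6] from textbook estimates alone.

{\bf Theorem}. The error term in (1.2) satisfies, with no unproved
hypothesis,
$$
E(x)=O(x^{\frac12}(\log x)^5). \eqno(1.4)
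$$

We replace $1/\zeta(2s)$ by $\sum_{m\le x}\mu(m)m^{-2s}$ and cut this sum
at $L=\exp((\log x)^{\frac34})$. For the terms $m\le L$, we shorten the
sums in the approximate functional equation of $\zeta(s)$ by a factor $L$.
This makes room for the twist in the ordinary mean value theorem, while
the piece cut off is so small in fourth mean that the twist can be bounded
trivially on it. For the terms $m>L$, we apply the same mean value theorem
to one high power of their sum.

The separate devices have precedents. K. Soundararajan [13] splits off the
top range of an approximate functional equation, and parametrizes the
diagonal, in his work on the fourth moment of Dirichlet $L$-functions; see
also H. M. Bui and J. P. Keating [2], where that moment is twisted by a
short Euler product. High powers of Dirichlet polynomials are standard in
large value estimates, for instance in [7], and averaging over the length
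in the approximate functional equation is also a known device. The
reduction to a weighted fourth moment by Perron's formula follows [11] and
[6], and, as in [6], Weyl's bound is used where the weight is abnormally
large.

From now on $\e=\frac1{100}$, $x$ is large, and $a(m)$ denotes any real
sequence with $|a(m)|\le1$. All implied constants are absolute. In
particular, the sequence $a(m)$ may depend on $x$.

\vskip.3in
\noindent{\bf 2. Some lemmas}

{\bf Lemma 1} (Perron). Let $F(s)=\sum_{n\ge1}f(n)n^{-s}$ with
$|f(n)|\le d_5(n)$. Then
$$
\sum_{n\le x}f(n)=\frac1{2\pi i}\int_{1+\e-ix}^{1+\e+ix}F(s)\frac{x^s}{s}\,ds
+O(x^\e).
$$

See Theorem 5.2 and Corollary 5.3 of [9], and use $d_5(n)\ll n^{\e/2}$.

{\bf Lemma 2} (Montgomery--Vaughan). For any $T>0$, any $N$ and any
complex numbers $c(n)$,
$$
\int_0^T\Bigl|\sum_{n\le N}c(n)n^{-it}\Bigr|^2dt
\ll\sum_{n\le N}(T+n)|c(n)|^2.
$$

See Corollary 3 of [8].

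{\bf Lemma 3} (Hardy--Littlewood). Put
$S_u(t)=\sum_{n\le u}n^{-\frac12-it}$. If $u,v>\frac17$ and
$t=2\pi uv\ge2$, then
$$
\Z\le|S_u(t)|+|S_v(t)|+O(1).
$$

See Theorem 4.15 of [14], which gives
$\zeta(\frac12+it)=S_u(t)+\chi(\frac12+it)\overline{S_v(t)}
+O(u^{-\frac12}+v^{-\frac12})$, where $|\chi(\frac12+it)|=1$.

{\bf Lemma 4} (Weyl). Uniformly in $\frac12\le\sigma\le1+\e$ and
$|t|\ge2$,
$$
\zeta(\sigma+it)\ll|t|^{\frac13(1-\sigma)+\e}.
$$

See Section 5.1 and Theorem 5.5 of [14].

{\bf Lemma 5}. If positive integers satisfy
$m_1\cdots m_k=n_1\cdots n_k$, then there is a $k\times k$ matrix
$(r_{ij})$ of positive integers with
$$
m_i=\prod_{j=1}^kr_{ij},\qquad n_j=\prod_{i=1}^kr_{ij}.
$$

Proof. Write the common product as $p_1\cdots p_h$, with primes repeated
according to multiplicity. Partition $\{1,\dots,h\}$ into possibly empty
sets $I_1,\dots,I_k$ with $m_i=\prod_{l\in I_i}p_l$, and also into
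$J_1,\dots,J_k$ with $n_j=\prod_{l\in J_j}p_l$. Then
$r_{ij}=\prod_{l\in I_i\cap J_j}p_l$ has the required property.

The matrix determines all the $m_i$ and $n_j$. Hence a sum of nonnegative
terms over solutions is at most the corresponding sum over matrices. We
shall combine this with the inequality
$$
\sum_{y\le n\le Ly}\frac1n\le1+\log L\qquad(y>0,\ L\ge1), \eqno(2.1)
$$
which follows on bounding the first term by $1$ and the others by an
integral.

\vskip.3in
\noindent{\bf 3. A mean value estimate with a short sum}

{\bf Proposition 1}. Let $T\ge2$, $L\ge2$ and
$A(t)=\sum_{m\le L}a(m)m^{-1-2it}$. Then
$$
\int_T^{2T}\Z^4|A(t)|\,dt\ll T\log^4T+T\log T\log^4L. \eqno(3.1)
$$

Proof. Let $T\le t\le2T$. As $u$ runs over $[\frac12\sqrt T,\sqrt T]$, the
number $v=t/(2\pi u)$ stays in $[\frac17\sqrt T,\sqrt T]$, and
$dv/v=-du/u$. Taking fourth powers in Lemma 3 and integrating against
$du/u$, we find
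$$
\Z^4\ll1+\int_{\sqrt T/7}^{\sqrt T}|S_u(t)|^4\frac{du}u.
$$
Since $A(t)\ll\log L$, the term $1$ contributes $O(T\log L)$ to (3.1). It
is therefore enough to prove (3.1) with $S_u(t)$ in place of
$\zeta(\frac12+it)$, uniformly in $u\le\sqrt T$. Split $S_u=U+V$, where
$$
U(t)=\sum_{n\le u/L}n^{-\frac12-it},\qquad
V(t)=\sum_{u/L<n\le u}n^{-\frac12-it}.
$$
From $|A|\le1+|A|^2$ and $A\ll\log L$ we get
$$
|S_u|^4|A|\ll|U^2|^2+|U^2A|^2+|V^2|^2\log L. \eqno(3.2)
$$

1. The terms containing $U$

Let $g(n)$ be the number of representations $n=n_1n_2m^2$ in positive
integers. We have $m^{-1-2it}=(m^2)^{-\frac12-it}$ and $(u/L)^2L^2\le T$.
So both $U^2$ and $U^2A$ are of the form
$\sum_{n\le T}c(n)n^{-\frac12-it}$ with $|c(n)|\le g(n)$. The function $g$
is multiplicative, with $g(p)=2$ and $g(p^j)\le(j+1)^2$. By Lemma 2 and
Mertens' estimate,
$$
\int_T^{2T}(|U^2|^2+|U^2A|^2)\,dt\ll T\sum_{n\le T}\frac{g^2(n)}n
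\le T\prod_{p\le T}\Bigl(1+\frac4p+O\Bigl(\frac1{p^2}\Bigr)\Bigr)
\ll T\log^4T.
$$

2. The term containing $V$

The polynomial $V^2$ also has length at most $T$. By Lemma 2, and Lemma 5
with $k=2$,
$$
\int_T^{2T}|V^2|^2dt\ll
T\sum_{\substack{m_1m_2=n_1n_2\\ u/L<m_i,\,n_j\le u}}\frac1{m_1m_2}
\le T\sum\frac1{r_{11}r_{12}r_{21}r_{22}},
$$
where the last sum is over the positive integers for which
$r_{11}r_{12}$, $r_{11}r_{21}$ and $r_{21}r_{22}$ all lie in $(u/L,u]$.
Once $r_{11}\le T$ is chosen, these three conditions confine $r_{12}$,
$r_{21}$, $r_{22}$ in turn to intervals of the form $(y,Ly]$. Summing in
the reverse order by (2.1), we obtain
$$
\int_T^{2T}|V^2|^2dt\ll T\log T\log^3L.
$$

These two estimates and (3.2) prove Proposition 1.

We divide (3.1) by $T$ and sum over $T=2,4,8,\dots$ up to $Y$. For every
$Y\ge2$, this gives
$$
\int_2^Y\Z^4|A(t)|\frac{dt}t\ll\log^5Y+\log^2Y\log^4L. \eqno(3.3)
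$$
The special case $L=2$, $A(t)=1$ is the classical bound
$$
\int_2^Y\Z^4\frac{dt}t\ll\log^5Y. \eqno(3.4)
$$

\vskip.3in
\noindent{\bf 4. A mean value estimate with a long sum}

{\bf Proposition 2}. Uniformly in the sequence $a(m)$,
$$
\int_2^x\Z^4\Bigl|\sum_{m\le x}\frac{a(m)}{m^{1+2it}}\Bigr|\frac{dt}t
\ll\log^5x.
$$

Proof. Put
$$
L=\exp((\log x)^{\frac34}),\qquad k=\lceil(\log x)^{\frac14}\rceil,
$$
so that $\log^4L=\log^3x$ and $L^k\ge x$. By (3.3), the terms $m\le L$
contribute $O(\log^5x)$. It remains to treat
$$
B(t)=\sum_{L<m\le x}\frac{a(m)}{m^{1+2it}}.
$$

We have $B^k(t)=\sum_{x<n\le x^k}b(n)n^{-1-2it}$, where $|b(n)|$ is at
most the number of representations $n=m_1\cdots m_k$ with all $m_i\le x$.
Apply Lemma 2 in the variable $2t$. Since only $n>x$ occur, Lemma 5 and
(2.1) then give
\begin{align*}
\int_0^x|B(t)|^{2k}dt&\ll\sum_{x<n\le x^k}\frac{|b(n)|^2}n
\le\sum_{\substack{m_1\cdots m_k=n_1\cdots n_k\\ m_i,\,n_j\le x}}
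\frac1{m_1\cdots m_k}\\
&\le\Bigl(\sum_{r\le x}\frac1r\Bigr)^{k^2}
=\exp\bigl(O((\log x)^{\frac12}\log\log x)\bigr)\ll L^{\frac14}.
\tag{4.1}
\end{align*}

For $t\ge L$, Lemma 4 shows that
$t^{-1}\Z^4\ll t^{-\frac13+4\e}\le L^{-\frac14}$. Using
$|B|\le1+|B|^{2k}$, and then (3.4) and (4.1), we get
$$
\int_L^x\Z^4|B(t)|\frac{dt}t
\ll\int_L^x\Z^4\frac{dt}t+L^{-\frac14}\int_0^x|B(t)|^{2k}dt\ll\log^5x.
$$
For $t\le L$, the trivial bound $B(t)\ll\log x$ and (3.4) yield
$$
\int_2^L\Z^4|B(t)|\frac{dt}t\ll\log x\log^5L=(\log x)^{\frac{19}4}.
$$
This proves Proposition 2.

\vskip.3in
\noindent{\bf 5. The proof of the Theorem}

Let
$$
G(s)=\sum_{m\le x}\frac{a(m)}{m^{2s}},
$$
so that $G(s)\ll\log x$ for ${\rm Re}(s)\ge\frac12$. The $n$-th Dirichlet
coefficient of $\zeta^4(s)G(s)$ is at most $\sum_{l|n}d_4(l)=d_5(n)$ in
absolute value. By Lemma 1,
$$
\sum_{lm^2\le x}d_4(l)a(m)=\frac1{2\pi i}\int_{1+\e-ix}^{1+\e+ix}
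\zeta^4(s)G(s)\frac{x^s}s\,ds+O(x^\e).
$$
Shift the path to ${\rm Re}(s)=\frac12$, passing only the pole at $s=1$.
By Lemma 4, the two horizontal segments contribute
$$
\ll\log x\max_{\frac12\le\sigma\le1+\e}x^{\frac43(1-\sigma)+4\e+\sigma-1}
=x^{\frac16+4\e}\log x\ll x^{\frac14}.
$$
On the new line, the part $|t|\le2$ contributes $O(x^{\frac12}\log x)$.
The modulus of the integrand is even in $t$, so Proposition 2 bounds the
part $2\le|t|\le x$ by $O(x^{\frac12}\log^5x)$. Therefore
$$
\sum_{lm^2\le x}d_4(l)a(m)=\Res\zeta^4(s)G(s)\frac{x^s}s
+O(x^{\frac12}\log^5x). \eqno(5.1)
$$

Now take $a(m)=\mu(m)$. By (1.1), the left side of (5.1) is
$\sum_{n\le x}d^2(n)$. On the circle $|s-1|=\frac14$ we have
$\sigma={\rm Re}(s)\ge\frac34$, and
$$
\Bigl|\Bigl(G(s)-\frac1{\zeta(2s)}\Bigr)x^s\Bigr|
\le x^\sigma\sum_{m>x}m^{-2\sigma}\ll x^{1-\sigma}\le x^{\frac14}.
$$
Integrating over this circle and comparing with (1.2), we see that the
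residue in (5.1) equals $xP(\log x)+O(x^{\frac14})$. Hence
$E(x)\ll x^{\frac12}\log^5x$, and the Theorem is proved.

\vskip.3in
\noindent{\bf 6. Some remarks}

The signs of $a(m)$ play no role in (5.1), and this gives a little more
than the Theorem. Let
$$
\Delta_4(y)=\sum_{l\le y}d_4(l)-\Res\zeta^4(s)\frac{y^s}s.
$$
Then (5.1) says that
$\sum_{m\le x}a(m)\Delta_4(x/m^2)\ll x^{\frac12}\log^5x$. Choosing $a(m)$
to be the sign of $\Delta_4(x/m^2)$ for $m\le\sqrt x$, and $0$ otherwise,
we obtain the next statement.

{\bf Proposition 3}. For large $x$,
$$
\sum_{m\le\sqrt x}\Bigl|\Delta_4\Bigl(\frac x{m^2}\Bigr)\Bigr|
\ll x^{\frac12}(\log x)^5.
$$

Inserting the bound $\Delta_4(y)\ll y^{\frac12}\log^5(2y)$ term by term
would give only the exponent $6$ here.

On the way to (1.4), it is shown in [6] that
$\int_1^T\Z^4|\zeta(1+2it)|^{-\kappa}dt\ll_\kappa T\log^4T$ for every fixed
$\kappa>0$. We do not reprove that estimate, which is more than (1.4)
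requires.

\vskip.3in
\noindent{\bf References}

{\small
\begin{itemize}
\item[{[1]}] S. Bettin, H. M. Bui, X. Li and M. Radziwi\l\l, A quadratic
divisor problem and moments of the Riemann zeta-function, {\it J. Eur.
Math. Soc.} 22 (2020), 3953--3980.
\item[{[2]}] H. M. Bui and J. P. Keating, On the mean values of Dirichlet
$L$-functions, {\it Proc. London Math. Soc.} (3) 95 (2007), 273--298.
\item[{[3]}] C. P. Hughes and M. P. Young, The twisted fourth moment of
the Riemann zeta function, {\it J. Reine Angew. Math.} 641 (2010),
203--236.
\item[{[4]}] M. N. Huxley, On the difference between consecutive primes,
{\it Invent. Math.} 15 (1972), 164--170.
\item[{[5]}] H. Iwaniec, On mean values for Dirichlet's polynomials and
the Riemann zeta-function, {\it J. London Math. Soc.} (2) 22 (1980),
39--45.
\item[{[6]}] C. Jia and A. Sankaranarayanan, The mean square of the
divisor function, {\it Acta Arith.} 164 (2014), 181--208;
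arXiv:1311.4041.
\item[{[7]}] K. Matom\"aki and M. Radziwi\l\l, Multiplicative functions in
short intervals, {\it Ann. of Math.} (2) 183 (2016), 1015--1056.
\item[{[8]}] H. L. Montgomery and R. C. Vaughan, Hilbert's inequality,
{\it J. London Math. Soc.} (2) 8 (1974), 73--82.
\item[{[9]}] H. L. Montgomery and R. C. Vaughan, {\it Multiplicative
Number Theory I. Classical Theory}, Cambridge University Press, 2007.
\item[{[10]}] OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane
${\rm Re}\,s>7/8$, preprint, 2026, github.com/openai/math.
\item[{[11]}] K. Ramachandra and A. Sankaranarayanan, On an asymptotic
formula of Srinivasa Ramanujan, {\it Acta Arith.} 109 (2003), 349--357.
\item[{[12]}] S. Ramanujan, Some formulae in the analytic theory of
numbers, {\it Messenger of Math.} 45 (1916), 81--84.
\item[{[13]}] K. Soundararajan, The fourth moment of Dirichlet
$L$-functions, in: {\it Analytic Number Theory}, Clay Math. Proc. 7,
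Amer. Math. Soc., 2007, 239--246; arXiv:math/0507150.
\item[{[14]}] E. C. Titchmarsh, {\it The Theory of the Riemann
Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University
Press, 1986.
\item[{[15]}] B. M. Wilson, Proofs of some formulae enunciated by
Ramanujan, {\it Proc. London Math. Soc.} (2) 21 (1922), 235--255.
\end{itemize}
}

\end{document}
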